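# Canonical phantoms of finite dimensional representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a finite dimensional algebra over a field $K$, let $\mathfrak A\subseteq\Lambda\text{-mod}$ be closed under finite direct sums, and let $X\in\Lambda\text{-mod}$. Happel and Huisgen-Zimmermann proved that $X$ has no right $\mathfrak A$-approximation precisely when it has an infinite dimensional phantom which is effective for some countable subclass of $\mathfrak A$. We construct one canonical phantom $U\to X$ through which *all* maps from $\mathfrak A$ to $X$ factor. We deduce that $X$ has no right $\mathfrak A$-approximation precisely when all modules over some representation-infinite factor algebra of $\Lambda$ are phantoms of $X$. We then show that phantoms which are effective for all of $\mathfrak A$, and hence are direct limits of objects of $\mathfrak A$, exist for all $\Lambda$, $\mathfrak A$, $X$ if and only if $K$ is countable. Over every uncountable field they may fail to exist even for the category of modules of finite projective dimension.

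## 1. Introduction and preliminaries

Given a finite dimensional algebra $\Lambda$ and a subcategory $\mathfrak A$ of $\Lambda\text{-mod}$, the minimal right $\mathfrak A$-approximation of a module $X$ is canonical, receives every map from $\mathfrak A$ to $X$, and occurs inside every other approximation. For modules without approximations, Happel and Huisgen-Zimmermann [7] introduced *phantoms*, which retain a local form of the third property; see also the survey [9]. By their main theorem [7, Theorem 9], $X$ has no $\mathfrak A$-approximation if and only if it has an infinite dimensional phantom. This phantom can be chosen to be *effective* for a suitable countable subclass of $\mathfrak A$. It depends on infinitely many choices, and it accounts only for the maps from that subclass.

For simple modules over string algebras, Huisgen-Zimmermann and Smalø [10] found characteristic phantoms which are effective for the string modules of finite projective dimension. They raised the problem of supplementing these to effective phantoms for the category $\mathcal P^\infty(\Lambda\text{-mod})$ of all finitely generated modules of finite projective dimension. In another direction, minimal approximations by direct limits of objects of $\mathfrak A$ are known to exist [5, 13]. As will follow from Section 4, they need not be phantoms.

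We first restore all three properties, with no hypothesis on $\mathfrak A$ beyond that of [7]. Our main result (Theorem 6) provides a canonical map $\varphi:U\to X$ such that $U$ is a pure-injective $\mathfrak A$-phantom and every map from $\mathfrak A$ to $X$ factors through $\varphi$. Each finitely generated submodule of $U$ even *embeds* into all sufficiently good partial approximations, and $U$ contains effective phantoms of the kind constructed in [7]. If $I$ is the ideal of elements acting on $U$ with finite rank, then every $\Lambda/I$-module is a phantom of $X$. Moreover, $X$ fails to have an $\mathfrak A$-approximation if and only if $\Lambda/I$ is representation-infinite. In particular, this failure is always witnessed by an *indecomposable* phantom of infinite dimension.

Effectiveness in the sense of [7] also requires the phantom to be a direct limit of objects of $\mathfrak A$. So the strongest conceivable form of the existence theorem would assert that every $X$ has a phantom effective for all of $\mathfrak A$. We prove this when $\mathfrak A$ is covariantly finite or closed under images (Corollary 7). In general it is false: over every uncountable field there is a counterexample with $\mathfrak A=\mathcal P^\infty(\Lambda\text{-mod})$ (Theorem 8). Thus the assertion holds over a given field exactly when that field is countable (Corollary 9).

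Section 2 exhibits the obstruction in an elementary setting. Section 3, which is independent of it, contains the existence theorem. In Section 4 the obstruction is realized inside $\mathcal P^\infty(\Lambda\text{-mod})$.

*Prerequisites:* Throughout, $\Lambda$ is a finite dimensional algebra over a field $K$, and $\Lambda\text{-mod}$ is the category of finitely generated left modules. We write $(-)^*$ for the $K$-dual. We fix $X\in\Lambda\text{-mod}$ and a full subcategory $\mathfrak A\subseteq\Lambda\text{-mod}$ closed under finite direct sums, with closure $\widehat{\mathfrak A}$ under direct limits.

We use the terminology of [7]. Let $\mathfrak C\subseteq\mathfrak A$. A *$\mathfrak C$-approximation of $X$ inside* $\mathfrak A$ (resp. $\widehat{\mathfrak A}$) is a map $B\to X$, with $B$ in $\mathfrak A$ (resp. $\widehat{\mathfrak A}$), through which all maps from objects of $\mathfrak C$ to $X$ factor. An *$\mathfrak A$-approximation* without further qualification is one inside $\mathfrak A$. A finitely generated module is a *$\mathfrak C$-phantom of the first kind* if, for some finite non-empty $\mathfrak C'\subseteq\mathfrak C$, it is a subfactor of every $\mathfrak C'$-approximation of $X$ inside $\mathfrak A$. The *$\mathfrak C$-phantoms* are the direct limits of such modules. A $\mathfrak C$-phantom is *effective* if it is the source of a $\mathfrak C$-approximation inside $\widehat{\mathfrak A}$.

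The following known facts will be needed.

**(A)** A module is a direct limit of objects of $\mathfrak A$ if and only if every map to it from a finitely generated module factors through an object of $\mathfrak A$. These modules constitute $\widehat{\mathfrak A}$ [14].

**(B)** A module is pure-injective if and only if every finitely solvable system of $\Lambda$-linear equations in it is solvable. Duals of modules are pure-injective. Every module $L$ is a pure submodule of a pure-injective module $\overline L$ such that any map out of $\overline L$ which restricts to a pure monomorphism on $L$ is a pure monomorphism [11, Chapter 7].

**(C)** The endomorphism ring of a pure-injective module is von Neumann regular modulo its radical, and idempotents lift [17]. Hence every right ideal not contained in the radical contains a nonzero idempotent.

**(D)** Let $\lambda_1,\dots,\lambda_r:Y'\to Y$ be $K$-linear maps, no nontrivial linear combination of which has finite rank. For every finite dimensional subspace $V\subseteq Y$, there is $y\in Y'$ such that $\lambda_1y,\dots,\lambda_ry$ are linearly independent modulo $V$ [1, Lemma 1].

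**(E)** Over a representation-finite algebra, every module is a direct sum of finitely generated ones [16]. A representation-infinite algebra has an indecomposable module of infinite dimension [2].

## 2. A motivating example

We describe a category with a functor $T$ to vector spaces. Its objects will later play the role of $\mathfrak A$, and linear forms on $T$ the role of maps to $X$. Finitely many such forms can always be combined in an object with $\dim T=1$. Uncountably many cannot in general, even in a direct limit.

**Definitions 1.** Let $R=K[c_1,c_2,\dots]$ be a polynomial ring and put $\psi=1+c_1z+c_2z^2+\cdots$. An $R$-module structure is specified by the action of $\psi$.

(1) An $R$-module is *rational* if it is finite dimensional and $p\psi$ acts on it as a polynomial in $z$, for some $p\in K[z]$ with $p(0)=1$.

(2) For an $R[t]$-module $E$, let $E^\sharp$ be the $R$-module with the same underlying space, on which $\psi$ acts as $(1-z)(1-tz)\psi$ does on $E$.

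(3) A *system* $V=(D,E,M)$ consists of rational $R$-modules $D,M$, an $R[t]$-module $E$ which is rational over $R$, and $R$-linear maps
$$j:D\to M,\qquad \alpha:D\to E,\qquad \beta:E^\sharp\to M,$$
with $j$ injective. Morphisms are triples of module homomorphisms commuting with these maps. We define the $K$-linear map $\delta=j-\beta\alpha$ and put $T(V)=M/\delta D$.

(4) For $x\in K^\times$, let $V_x=(0,0,K)$, where $\psi$ acts as $1-z/x$.

**Proposition 2.**

(1) *In every system, $\delta$ is injective.*

(2) *For every system $V$ and linear form $f$ on $T(V)$, there are a morphism of systems $g:V\to V'$ and an isomorphism $f':T(V')\to K$ with $f=f'T(g)$.*

(3) *Let $B$ be a direct limit of systems. If for uncountably many $x$ there is a morphism $g:V_x\to B$ with $T(g)\neq0$, then $T(B)$ has uncountable dimension.*

*Proof.* Regard $j$ as an inclusion and put $\sigma=\beta\alpha$. In a system, or a direct limit of systems, we have the primary decomposition $M=\bigoplus M_{\mathfrak m}$ over maximal ideals of $R$, and $D=\bigoplus(D\cap M_{\mathfrak m})$. For each $\mathfrak m$ which occurs, the reduction $\psi_{\mathfrak m}$ of $\psi$ is a nonzero rational function over $R/\mathfrak m$. We grade $M$ by the degrees of these functions, that is, degree of numerator minus degree of denominator.

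Consider a primary component of the $R[t]$-module $E$, with residue field $\kappa$. It is supported at a single $\mathfrak m$ as a submodule of $E$, and at a single $\mathfrak m'$ as a submodule of $E^\sharp$. Over $\kappa$ we have $\psi_{\mathfrak m'}=(1-z)(1-\bar tz)\psi_{\mathfrak m}$. Hence $\sigma$ strictly raises degrees, which proves (1). Moreover, if $M^x$ denotes the sum of those $M_{\mathfrak m}$ for which $\psi_{\mathfrak m}$ has a zero at $x$, then $\sigma(D\cap M^x)\subseteq M^x$.

(2) We first reduce to the case where $D$ is a direct summand of $M$. Let $M_n$ be the component of degree $n$, and put $\widetilde D=D+M_n$. Choose a nonconstant $q\in K[t]$ annihilating $E$. Let $\widetilde E\supseteq E$ be the pushout of
$$\widetilde D\otimes K[t]/(q)\ \supseteq\ D\otimes K[t]/(q)\longrightarrow E,$$
where the last map is induced by $\alpha$. Let $\widetilde M\supseteq M$ be the pushout of $\widetilde E^\sharp\supseteq E^\sharp\to M$. With $\widetilde\alpha(y)=y\otimes1$, this gives a system $\widetilde V\supseteq V$.

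The module $\widetilde M/M=\big((\widetilde D/D)\otimes K[t]/(q)\big)^\sharp$ lives in degrees $>n$. The map $\widetilde D/D\to\widetilde M/M$ induced by $\delta$ is $y\mapsto-y\otimes1$, which is injective. By the snake lemma, $T(V)\to T(\widetilde V)$ is injective, so $f$ extends.

Apply this construction successively, with $n$ running from the smallest degree of the original $M$ to its largest degree $n_0$. We arrive at a system with $D=M_{\le n_0}$. Thus we may assume that $M=D\oplus L$ as $R$-modules and, after adding a summand, that $L\ne0$. We view $f$ as a form on $M$.

Let $C$ be the image of $R$ in $\operatorname{End}_K(L)$, and choose $p\in K[z]$ with $p(0)=1$ and $p\psi\in C[z]$. The determinant $\chi\in K[z]$ of multiplication by $p\psi$ on the free $K[z]$-module $C[z]$ has constant term 1. By Cayley–Hamilton, $\chi=h\psi$ for some $h\in C[z]$, and $h(0)=1$. Choose $r\geq\max(1,\deg h)$. Adjoining the roots of the monic polynomial $z^rh(1/z)$ gives a commutative extension $C'$ of $C$, free of finite rank, over which
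$$h=(1-t_1z)\cdots(1-t_rz).$$

Extend $f|_L$ to a linear form $\tilde f$ on $C'\otimes_CL\supseteq L$. For $0\le i\le r$, let $L_i$ be the space $C'\otimes_CL$, with $\psi$ acting as
$$(1-z)^i(1-t_1z)\cdots(1-t_iz)\psi.$$
For $i<r$, let $t$ act on $L_i$ as $t_{i+1}$, so that $L_i^\sharp=L_{i+1}$. The ring $R$ acts on $L_r$ by scalars. If we let it act on $K$ by the same scalars, then $\tilde f:L_r\to K$ is $R$-linear. Put
$$D'=D\oplus\bigoplus_{i<r}L_i,\qquad E'=E\oplus\bigoplus_{i<r}L_i,\qquad M'=D'\oplus K.$$
Extend $\alpha$ by the identities of the $L_i$. Extend $\beta$ by the identities $L_i^\sharp\to L_{i+1}$ for $i<r-1$, and by $\tilde f:L_{r-1}^\sharp\to K$. This system $V'$ contains $V$, via $L\subseteq L_0$.

Let $f'$ be $f$ on $D$, $\tilde f$ on each $L_i$, and the identity on $K$. Then $f'$ is nonzero, extends $f$, and vanishes on $\delta D'$. By (1), $\dim T(V')=\dim M'-\dim D'=1$, as required.

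(3) Suppose that $T(B)$ has at most countable dimension. Closing up in countably many steps, we find a subspace $M'\subseteq M$ of at most countable dimension with
$$M=M'+\delta D,\qquad M'=\bigoplus(M'\cap M_{\mathfrak m}),\qquad \sigma(M'\cap D)\subseteq M'.$$
Only countably many $\mathfrak m$ occur in $M'$, and each $\psi_{\mathfrak m}$ has finitely many zeros. So one of the given elements $x$ is a zero of none of them. For $Y=M'\oplus M^x$ we then have $Y\cap D=(M'\cap D)\oplus(M^x\cap D)$, and hence $\sigma(Y\cap D)\subseteq Y$.

Let $m\in M^x$, and write $m=m'+y-\sigma y$ with $m'\in M'$ and $y\in D$. Since $\sigma$ raises degrees, induction on the degree shows that all homogeneous components of $y$ lie in $Y\cap D$. Write $y=y'+y^x$ accordingly. Comparing components in $M^x$ gives $m=\delta y^x$. Thus $M^x$ has zero image in $T(B)$. But every morphism $V_x\to B$ takes $K$ into $M^x$, a contradiction. $\square$

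## 3. Local approximations and phantoms

We now impose the condition of coming from $\mathfrak A$ on a map, rather than on its source.

**Definition 3.** A map $M\to X$, with $M$ an arbitrary module, is *$\mathfrak A$-local* if its restriction to each finitely generated submodule factors through an object of $\mathfrak A$. A *local $\mathfrak A$-approximation* of $X$ is an $\mathfrak A$-local map $\varphi:U\to X$ through which all $\mathfrak A$-local maps to $X$ factor. It is *minimal* if every endomorphism $g$ of $U$ with $\varphi g=\varphi$ is an automorphism.

For the category of projective modules, these notions are the phantom maps of [4] and Herzog's phantom covers [8]; covers by more general ideals of morphisms are studied in [6]. The next proposition uses standard purity arguments, in the spirit of [12]. The link with phantom *modules* comes from Lemma 5.

**Proposition 4.** *The module $X$ has a minimal local $\mathfrak A$-approximation $\varphi:U\to X$, unique up to isomorphism over $X$. Both $U$ and $N=\ker\varphi$ are pure-injective, and $\operatorname{Hom}(U,N)$ lies in the radical of $\operatorname{End}(U)$. Moreover, $U$ is a direct summand of $P^{**}$ for some direct sum $P$ of objects of $\mathfrak A$.*

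*Proof.* Let $p:P\to X$ be the sum of all maps to $X$ from a set of representatives of the objects of $\mathfrak A$. Consider $p^{**}:P^{**}\to X$. For $C\in\Lambda\text{-mod}$ there is a natural isomorphism
$$\operatorname{Hom}(C,P^{**})\cong\operatorname{Hom}(C,P)^{**}.\tag{$*$}$$
So $p$ and $p^{**}$ induce the same image in the finite dimensional space $\operatorname{Hom}(C,X)$, namely the maps which factor through $\mathfrak A$. In particular, $p^{**}$ is $\mathfrak A$-local.

Its kernel $N_0=(\ker p)^{**}$ is pure-injective. Pulling $p^{**}$ back along an $\mathfrak A$-local map $M\to X$ gives a pure exact sequence $0\to N_0\to M'\to M\to0$, which therefore splits. Hence $p^{**}$ is a local $\mathfrak A$-approximation.

By Zorn's lemma, choose $L\subseteq N_0$ maximal among the submodules of $N_0$ which are pure in $P^{**}$. The inclusion extends to $\overline L\to N_0$, and the composite $\overline L\to P^{**}$ is a pure monomorphism by (B). Thus $L=\overline L$, and $P^{**}=L\oplus U$ for some $U$.

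Let $\varphi$ be the restriction of $p^{**}$ to $U$. Then $N_0=L\oplus N$, and by maximality $N$ contains no nonzero direct summand of $U$. So the right ideal $\operatorname{Hom}(U,N)$ contains no nonzero idempotent, and lies in the radical by (C). This gives minimality, and minimality gives uniqueness. $\square$

We keep this notation for the rest of the section.

**Lemma 5.** *Every finite dimensional subspace $V\subseteq U$ lies in a finitely generated submodule $W\subseteq U$ such that each homomorphism $g:W\to U$ with $\varphi g=\varphi|_W$ is injective on $V$.*

*Proof.* We use induction on $\dim V$, the case $V=0$ being trivial. Note that the required property of $W$ passes to larger submodules. Let $v_1,\dots,v_n$ be a basis of $V\neq0$. For a finitely generated submodule $W\supseteq V$, put
$$V_W=V\cap\Big\{\sum_ih_i(v_i)\ \Big|\ h_1,\dots,h_n\in\operatorname{Hom}(W,N)\Big\}.$$
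These subspaces decrease as $W$ grows. Hence they have a constant value $V'$ for all $W$ containing some $W_0$.

Suppose that $V'=V$; in particular, $V\subseteq N$. The requirement that maps $h_{li}:U\to N$ be homomorphisms satisfying
$$v_l=\sum_ih_{li}(v_i)\qquad(1\le l\le n)$$
is a system of linear equations in $N$, with unknowns $h_{li}(u)$ for $u\in U$. It is finitely solvable by assumption, and hence solvable by (B). All $h_{li}$ lie in the radical of $\operatorname{End}(U)$. Nakayama's lemma, applied to the $\operatorname{End}(U)$-module generated by the $v_i$, gives $V=0$, a contradiction.

Thus $V'\subsetneq V$, and by induction some $W\supseteq W_0$ has the required property for $V'$. Let $g:W\to U$ satisfy $\varphi g=\varphi|_W$, and let $v\in V\cap\ker g$. The map $w\mapsto w-g(w)$ takes $W$ into $N$ and fixes $v$. Hence $v\in V_W=V'$, and so $v=0$. $\square$

**Theorem 6.** *Let $\mathfrak A\subseteq\Lambda\text{-mod}$ be closed under finite direct sums, and let $\varphi:U\to X$ be the minimal local $\mathfrak A$-approximation of $X\in\Lambda\text{-mod}$. Let $I$ be the ideal $\{\lambda\in\Lambda\mid\dim_K\lambda U<\infty\}$.*

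(1) *The module $U$ is an $\mathfrak A$-phantom of $X$, and every map from an object of $\widehat{\mathfrak A}$ to $X$ factors through $\varphi$. More strongly, for each finitely generated submodule $V\subseteq U$ there is $C\in\mathfrak A$ such that $V$ embeds into every $\{C\}$-approximation of $X$ inside $\widehat{\mathfrak A}$.*

(2) *Every left $\Lambda/I$-module is an $\mathfrak A$-phantom of $X$.*

(3) *The following conditions are equivalent:*

- (a) *$X$ has no $\mathfrak A$-approximation.*
- (b) *$U$ has infinite dimension.*
- (c) *$\Lambda/I$ is representation-infinite.*
- (d) *$X$ has an indecomposable $\mathfrak A$-phantom of infinite dimension.*

(4) *Every countable subclass of $\mathfrak A$ lies in a countable subclass $\mathfrak C$ such that some submodule of $U$, of at most countable dimension, is an effective $\mathfrak C$-phantom of $X$.*

*Proof.* (1) By (A), every map from an object of $\widehat{\mathfrak A}$ to $X$ is $\mathfrak A$-local, and so factors through $\varphi$. Given $V$, choose $W$ as in Lemma 5 and factor $\varphi|_W$ through some $C\in\mathfrak A$. For any $\{C\}$-approximation $B\to X$ inside $\widehat{\mathfrak A}$, we obtain maps
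$$W\to C\to B\to U$$
over $X$. Their composite is injective on $V$, so $V$ embeds into $B$. Thus $U$ is a directed union of phantoms of the first kind.

(2) The subspace $U'=\{u\in U\mid Iu=0\}$ has finite codimension in $U$. Hence no element of $\Lambda\setminus I$ has finite rank on $U'$. Apply (D) to a basis of a vector space complement of $I$. For every finitely generated submodule $V\subseteq U$, we get $u\in U'$ with $\Lambda u\cong\Lambda/I$ and $\Lambda u\cap V=0$. So $(\Lambda/I)^n$ embeds into $U$ for all $n$. By (1), all finitely generated $\Lambda/I$-modules are phantoms of the first kind, and the assertion follows by passing to direct limits.

(3) If $U$ is finite dimensional, then $\varphi$ factors through a map $A\to X$ with $A\in\mathfrak A$, and this map is an $\mathfrak A$-approximation. Thus (a) implies (b).

To see that (b) implies (c), suppose that $\Lambda/I$ is representation-finite, possibly zero. By (E),
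$$U/IU\cong\bigoplus_{i=1}^mC_i\otimes_KZ_i$$
with finitely generated modules $C_i$ and vector spaces $Z_i$. The class of the extension $0\to IU\to U\to U/IU\to0$ amounts to linear maps $Z_i\to\operatorname{Ext}^1_\Lambda(C_i,IU)$. Since $IU$ is finite dimensional, their kernels $Z_i'$ have finite codimension. Consequently
$$U\cong U_1\oplus\bigoplus_iC_i\otimes_KZ_i'$$
with $U_1$ finite dimensional. As $\ker\varphi$ contains no nonzero direct summand of $U$, the maps $Z_i'\to\operatorname{Hom}(C_i,X)$ induced by $\varphi$ are injective. Hence $U$ is finite dimensional.

By (2) and (E), (c) implies (d). Finally, if $A\to X$ is an $\mathfrak A$-approximation, then all phantoms have dimension at most $\dim A$. So (d) implies (a).

(4) Let $C_1,C_2,\dots\in\mathfrak A$ be given. Starting from $A_1=0$, we construct maps $f_n:A_n\to X$ with $A_n\in\mathfrak A$. Given $f_n$, write $f_n=\varphi h_n$, put $V_n=h_n(A_n)$, and choose $W_n\supseteq V_n$ as in Lemma 5. Let $f_{n+1}$ be a $\{C_n,A_n\}$-approximation inside $\mathfrak A$; one exists because the Hom-spaces are finite dimensional. After adding a summand to $A_{n+1}$, we have $\varphi|_{W_n}=f_{n+1}g_n$ for some $g_n:W_n\to A_{n+1}$. Put
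$$\mathfrak C=\{C_n,A_n\mid n\geq1\},\qquad B=\varinjlim(A_n,g_nh_n)=\varinjlim(V_n,h_{n+1}g_n).$$

The induced map $f:B\to X$ is a $\mathfrak C$-approximation inside $\widehat{\mathfrak A}$. As in (1), $V_n$ embeds into every $\{A_{n+1}\}$-approximation, so $B$ is a $\mathfrak C$-phantom. Write $f=\varphi h$. The composite $W_n\to A_{n+1}\to B\to U$ is injective on $V_n$, and $B$ is the directed union of the images of the $V_n$. Hence $h$ is injective. $\square$

**Corollary 7.** *In each of the following cases, $U$ contains an effective $\mathfrak A$-phantom of $X$.*

(1) *Every factor module of an object of $\mathfrak A$ has a left $\mathfrak A$-approximation. This holds if $\mathfrak A$ is covariantly finite, or closed under images of its morphisms.*

(2) *$\mathfrak A$ has only countably many isomorphism classes.*

*If $\mathfrak A$ is covariantly finite, then $U$ itself is effective, and $\varphi$ is the minimal right $\widehat{\mathfrak A}$-approximation of $X$.*

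*Proof.* If $C\to A$ is a left $\mathfrak A$-approximation of $C\in\Lambda\text{-mod}$, then $\operatorname{Hom}(A,P)\to\operatorname{Hom}(C,P)$ is onto. By $(*)$, so is $\operatorname{Hom}(A,U)\to\operatorname{Hom}(C,U)$. If $\mathfrak A$ is covariantly finite, (A) therefore gives $U\in\widehat{\mathfrak A}$, which proves the last assertion.

In case (1), let $B$ be the sum of the images of all maps from $\mathfrak A$ to $U$. It is a directed union of factor modules $C$ of objects of $\mathfrak A$. Each inclusion $C\to U$ factors through a map $A\to U$ with $A\in\mathfrak A$, and the image of this map lies in $B$. Hence $B\in\widehat{\mathfrak A}$, and $B$ is an effective $\mathfrak A$-phantom by Theorem 6(1).

If $\mathfrak A$ is closed under images and $C$ is a factor module of one of its objects, choose a map from $C$ to an object of $\mathfrak A$ with smallest kernel. The surjection onto its image is a left $\mathfrak A$-approximation. Case (2) follows from Theorem 6(4). $\square$

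Case (2) is already implicit in the proof of [7, Theorem 9]. Case (1) applies to $\mathcal P^\infty(\Lambda\text{-mod})$ whenever the left little finitistic dimension of $\Lambda$ is at most 1, since this category is then covariantly finite [3, Proposition 4.2].

## 4. Non-existence of effective $\mathcal P^\infty(\Lambda\text{-mod})$-phantoms

**Theorem 8.** *Let $K$ be an uncountable field. There are a finite dimensional $K$-algebra $\Lambda$, a primitive idempotent $e$, and modules $C_x\in\mathfrak A=\mathcal P^\infty(\Lambda\text{-mod})$, for $x\in K^\times$, such that the injective module $X=(e\Lambda)^*$ has the following properties.*

(1) *Every $\mathfrak A$-phantom $H$ of $X$ satisfies $\dim eH\le1$.*

(2) *If $\mathfrak C\subseteq\mathfrak A$ contains $C_x$ for uncountably many $x$, then $eB$ has uncountable dimension for every $\mathfrak C$-approximation $B\to X$ inside $\widehat{\mathfrak A}$.*

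*In particular, $X$ has no effective $\mathfrak C$-phantom for any such $\mathfrak C$, including $\mathfrak C=\mathfrak A$.*

So Theorem 6(4) already fails for subclasses of cardinality $\aleph_1$, whatever dimension is allowed for the phantom. Over a countable field, $\Lambda\text{-mod}$ has only countably many isomorphism classes. In view of Corollary 7, we obtain:

**Corollary 9.** *For a field $K$, the following conditions are equivalent.*

(1) *$K$ is finite or countably infinite.*

(2) *For every finite dimensional $K$-algebra $\Lambda$ and every $\mathfrak A\subseteq\Lambda\text{-mod}$ closed under finite direct sums, each $X\in\Lambda\text{-mod}$ has an effective $\mathfrak A$-phantom.*

(3) *For every finite dimensional $K$-algebra $\Lambda$, each $X\in\Lambda\text{-mod}$ has an effective $\mathcal P^\infty(\Lambda\text{-mod})$-phantom.* $\square$

To prove Theorem 8, we transport Proposition 2 to $\mathcal P^\infty(\Lambda\text{-mod})$ in four steps.

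### Step 1. Replacing $R$ by a finitely presented algebra

Let $\Delta$ be the path algebra of the quiver with vertices $0,1$, arrows $u:0\to1$ and $v:1\to0$, and a loop $s$ at $1$. The algebra $e_0\Delta e_0$ is free on the elements $c_k=vs^{k-1}u$, $k\geq1$.

Consider those $\Delta\otimes\Delta$-modules $Y=(Y_{ab})_{a,b\in\{0,1\}}$ whose two *faces* $(Y_{00},Y_{10})$ and $(Y_{00},Y_{01})$ are equal as $\Delta$-modules. They are the modules over an algebra $\Xi$ given by a finite quiver with quadratic relations: identify the two faces in the quiver of $\Delta\otimes\Delta$, and keep the commutativity relations.

The two actions of $e_0\Delta e_0$ on $\Phi Y:=Y_{00}$ coincide and commute with each other. As in the Eckmann–Hilton argument, the $c_k$ therefore commute, and $\Phi Y$ is an $R$-module. If $Y$ is finite dimensional, then $\Phi Y$ is rational, by Cayley–Hamilton applied to $s$.

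Given a $\Delta$-module $(Y_0,Y_1)$ with an endomorphism $t$, define a new one on $(Y_0,Y_1\oplus Y_0)$ by
$$u'=\begin{pmatrix}u\\1\end{pmatrix},\qquad s'=\begin{pmatrix}s&-tu\\0&0\end{pmatrix},\qquad v'=\begin{pmatrix}v&-t\end{pmatrix}.$$
Then $v's'^{\,k-1}u'=c_k-tc_{k-1}$, where $c_0=1$. So this functorial operation multiplies $\psi$ by $1-tz$.

For a $\Xi[t]$-module $E$, apply the operation in each of the two tensor directions. This has the same effect on both faces. Then repeat the procedure with $1$ in place of $t$. The result is a $\Xi$-module $E^\sharp$ with $\Phi(E^\sharp)=(\Phi E)^\sharp$.

Let $\Xi_k$ be the span of the paths of length at most $k$. The vertex spaces of $E^\sharp$ are fixed finite sums of vertex spaces of $E$, and the arrows act by fixed matrices over $\Xi_1\otimes K[t]_{\le1}$. Hence $\Xi_k$ acts by fixed matrices over $\Xi_k\otimes K[t]_{\le k}$.

Define *$\Xi$-systems* as in Definitions 1(3), using finite dimensional modules over $\Xi$ and $\Xi[t]$. The functor $\Phi$ takes $\Xi$-systems to systems.

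**Lemma 10.** *Let $H$ be a $\Xi$-system. Every morphism of systems $\Phi H\to V'$ is obtained by applying $\Phi$ to a morphism of $\Xi$-systems $H\to H'$.*

*Proof.* For a monic polynomial $q$, put $\Delta_q=\Delta/(q(s))$, where $q(s)\in e_1\Delta e_1$, and put $\Pi_q=e_0\Delta_qe_0$. The algebra $\Pi_q$ is the quotient of $e_0\Delta e_0$ by the linear recurrence relations $vs^lq(s)u=0$, $l\ge0$. So a rational $R$-module $L$ is a $\Pi_q$-module for some $q$, and then for all multiples of $q$. Let both tensor factors act on $L$ in this way, and put
$$\Psi_qL=\operatorname{Hom}_{\Pi_q\otimes\Pi_q}(e_0\Delta_q\otimes e_0\Delta_q,\,L).$$
This is finite dimensional, because $e_0\Delta_q$ is generated over $\Pi_q$ by $e_0$ and the $vs^l$ with $l<\deg q$. Both faces of $\Psi_qL$ are canonically $\operatorname{Hom}_{\Pi_q}(e_0\Delta_q,L)$. So $\Psi_qL$ is a $\Xi$-module, with $\Phi\Psi_qL=L$.

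If $Y$ is a $\Xi$-module all of whose loops are annihilated by $q$, adjunction gives
$$\operatorname{Hom}_\Xi(Y,\Psi_qL)=\operatorname{Hom}_R(\Phi Y,L).$$
Here the extension of a map $\Phi Y\to L$ agrees on the two faces, since on each face it is the unique extension. Also, $\Psi_q$ is left exact, and $\Psi_qL\subseteq\Psi_{q'}L$ when $q$ divides $q'$.

Write $V'=(D',E',M')$. Choose $q$ to suit $D',E',M'$ and to annihilate all loops in $H$. Choose a multiple $q'$ which annihilates the loops of $(\Psi_qE')^\sharp$ and of $E^\sharp$, where $E$ is the middle term of $H$. Put
$$H'=(\Psi_qD',\Psi_qE',\Psi_{q'}M').$$
By adjunction, the structure maps of $V'$ and the given morphism lift uniquely, and the required squares commute. The lift of $j$ is injective, being the composite $\Psi_qD'\subseteq\Psi_{q'}D'\subseteq\Psi_{q'}M'$. $\square$

### Step 2. Passing to a finite dimensional algebra

We use a familiar way of expressing a finitely presented algebra through a finite dimensional one; compare [15]. Put
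$$\Gamma=\begin{pmatrix}\Xi_0&0&0\\ \Xi_1&\Xi_0&0\\ \Xi_2&\Xi_1&\Xi_0\end{pmatrix},$$
and define $\Theta$ in the same way from the spaces $K[t]_{\le k}$. A module over either algebra has three *levels*, numbered $0,1,2$. The entries $1$ just below the diagonal give maps $\iota$ from each level to the next. Modules over $\Gamma\otimes\Theta$ have such maps in two directions.

Call a module *total* if all its maps $\iota$ are bijective. Total modules are closed under kernels, cokernels and extensions. Since the relations of $\Xi$ are quadratic, identifying the levels gives equivalences between the total modules over $\Gamma$, $\Theta$, $\Gamma\otimes\Theta$ and the modules over $\Xi$, $K[t]$, $\Xi[t]$, respectively.

Every total $\Theta$-module $W$ has projective dimension at most 1. Indeed, if $\varepsilon_i$ denote the diagonal idempotents and $W(0)=\varepsilon_0W$, then $t\otimes1-1\otimes t$ gives a resolution
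$$0\to\Theta\varepsilon_1\otimes W(0)\to\Theta\varepsilon_0\otimes W(0)\to W\to0.$$

For a $\Gamma\otimes\Theta$-module $E$, let $E(i)$ be the $\Gamma$-module at $\Theta$-level $i$. By the degree bounds in Step 1, the matrices found there define a $\Gamma$-module $E^\sharp$ whose level $i$ is built from level $(i,i)$ of $E$. This exact functor extends the previous $\sharp$. On $E^\sharp$, the maps $\iota$ act diagonally by $\iota\otimes\iota$.

Let $\Lambda_0$ be the finite dimensional triangular matrix algebra whose modules are the triples $(D,E,M)$, with $D,M$ over $\Gamma$ and $E$ over $\Gamma\otimes\Theta$, together with $\Gamma$-linear maps
$$j:D\to M,\qquad\alpha:D\to E(0),\qquad\beta:E^\sharp\to M.$$
Call such a module total if $D,E,M$ are total. The $\Xi$-systems are then the finite dimensional total $\Lambda_0$-modules with $j$ injective. Let the subscript $\circ$ denote the space at vertex $00$ and level $0$. Every $\Lambda_0$-module has a natural linear map
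$$\delta=j-\beta\alpha:D_\circ\to M_\circ.$$
For a $\Xi$-system $H$, this is the map $\delta$ of $\Phi H$.

We record two properties of $\Lambda_0$.

**(P)** *The maps $\iota$ are injective on projective $\Lambda_0$-modules.* This is clear for projective modules $P$ over $\Gamma$ and $P'$ over $\Gamma\otimes\Theta$, and hence for $P'^\sharp$. The projective $\Lambda_0$-modules are summands of sums of modules
$$(0,0,P),\qquad(0,P',P'^\sharp),\qquad\big(P,\ P\otimes\Theta\varepsilon_0,\ P\oplus(P\otimes\Theta\varepsilon_0)^\sharp\big).$$

**(I)** *In an injective $\Lambda_0$-module, $j$ is onto, $\ker j$ and $E$ are injective modules, and $\alpha:\ker j\to E(0)$ is a split epimorphism.* Indeed, the right adjoint $\flat$ of the exact functor $\sharp$ preserves injectives. The injective $\Lambda_0$-modules are summands of sums of modules
$$(J,0,0),\qquad(J'(0),J',0),\qquad(J\oplus J^\flat(0),J^\flat,J),$$
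where $J$ is injective over $\Gamma$, $J'$ is injective over $\Gamma\otimes\Theta$, and $j,\alpha$ are the projections.

### Step 3. Complexes

The category $\mathcal P^\infty(\Lambda\text{-mod})$ contains the projective modules, whereas the category of $\Xi$-systems does not contain the projective $\Lambda_0$-modules. To make room for projectives, we pass to complexes.

Let $N=(D,E,M)$ be a bounded complex of finite dimensional $\Lambda_0$-modules in degrees $\geq0$, with differential $\partial$. Call $N$ *admissible* if $H^0N$ is a $\Xi$-system, $H^1N$ is total, and the maps $\iota$ are injective on $H^2N$.

Let $\mathcal C(N)$ be the mapping cone of $\delta$, so that $\mathcal C^n(N)=M^n_\circ\oplus D^{n+1}_\circ$. Put $\mathbb T(N)=H^0\mathcal C(N)$. For admissible $N$ there is a natural exact sequence
$$0\to T(\Phi H^0N)\to\mathbb T(N)\to\ker(\delta\text{ on }H^1N)\to0.\tag{$**$}$$

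**Lemma 11.** *For every admissible complex $N$ and linear form $f$ on $\mathbb T(N)$, there are a chain map $g:N\to N'$ to an admissible complex and an isomorphism $f':\mathbb T(N')\to K$ with $f=f'\mathbb T(g)$.*

*Proof.* Suppose first that $j$ is injective on $H^1N$. Then $\Phi H^1N$ is a system, so $\mathbb T(N)=T(\Phi H^0N)$ by $(**)$ and Proposition 2(1). Proposition 2(2) and Lemma 10 provide a morphism of $\Xi$-systems $H^0N\to H'$ such that $f$ factors through an isomorphism $T(\Phi H')\to K$. Replace $N^0$ by the pushout of $N^0\supseteq H^0N\to H'$. The resulting complex $N'$ has $H^0N'=H'$ and unchanged higher cohomology, so it is as required.

Now suppose that $j$ is not injective on $H^1N$. By induction on $\dim H^1D$, it suffices to map $N$ to an admissible complex with smaller $H^1D$, by a chain map which is injective on $\mathbb T$.

The quiver of $\Lambda_0$ has no oriented cycles, so $\Lambda_0$ has finite global dimension. After a quasi-isomorphism, we may therefore assume that $N$ consists of injective modules. Put $Z=\ker j$ and $Q=H^1Z$. By (I), we have an exact sequence
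$$0\to H^0Z\to H^0D\to H^0M\to Q\to H^1D\to H^1M.$$
Thus $H^0Z=0$, and $Q$ is total. As $Z^0$ is injective, the projection from the 1-cocycles of $Z$ onto $Q$ has a section $a:Q\to Z^1$.

Consider the complex $\mathcal G=\operatorname{Hom}_\Gamma(Q,E)$ of injective $\Theta$-modules. Each $E(i)$ is a complex of injective $\Gamma$-modules, so level $i$ of $H^1\mathcal G$ is $\operatorname{Hom}_{D^b(\Gamma)}(Q,E(i)[1])$. The maps $\iota:E(i)\to E(i+1)$ induce isomorphisms on cohomology in degrees $\le1$, and hence on these spaces. So $H^1\mathcal G$ is total, and has projective dimension at most 1.

The 1-coboundaries of $\mathcal G$ form a quotient of an injective module. Therefore the projection from the 1-cocycles onto $W=H^1\mathcal G$ has a section $b$. Let $w\in W(0)$ be the class of $\alpha a$. Then $\alpha a-b(w)=\partial c$ for some $c:Q\to E^0(0)$. By (I), $c=\alpha c'$ with $c':Q\to Z^0$. Replacing $a$ by $a-\partial c'$, we obtain $\alpha a=b(w)$. We may also assume $w\neq0$: add to $W$ a nonzero total summand on which $b$ is defined to be zero, and give $w$ a nonzero component there.

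Define a total $\Lambda_0$-module
$$G=\big(Q,\ Q\otimes W,\ (Q\otimes W)^\sharp\big),\qquad j=0,\quad\alpha(y)=y\otimes w,\quad\beta=1.$$
View $b$ as a map $Q\otimes W\to E^1$. Then $\gamma=(a,b,\beta b^\sharp)$ is a homomorphism from $G$ to the 1-cocycles of $N$. Let $N'$ be the complex
$$N^0\oplus G\xrightarrow{(\partial,\gamma)}N^1\to N^2\to\cdots.$$
The exact sequence $0\to N\to N'\to G\to0$ shows that $H^0N'$ and $H^1N'$ are total, and that $H^2N'=H^2N$.

To see that $j$ is injective on $H^0N'$, let $(y,y')\in D^0\oplus Q$ be a cocycle with $jy=0$. Then $y\in Z^0$ and $a(y')=-\partial y$. As $a$ is a section, $y'=0$, and so $y\in H^0Z=0$. Hence $N'$ is admissible.

On $G$, the map $\delta$ is $y\mapsto-y\otimes w$, which is injective. So $H^{-1}\mathcal C(G)=0$, and $\mathbb T(N)\to\mathbb T(N')$ is injective. Finally, $H^1D'$ is the quotient of $H^1D$ by the image of $Q$, and this image is the nonzero kernel of $H^1D\to H^1M$. $\square$

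### Step 4. The algebra $\Lambda$

Consider triples $(N,F,\pi)$, where $N=(N^0\to N^1\to N^2)$ is a complex of $\Lambda_0$-modules, $F$ is a vector space, and $\pi:\mathcal C^0(N)\to F$ is a linear map vanishing on coboundaries. These triples are the modules over a finite dimensional algebra $\Lambda_1$. Its quiver has no oriented cycles, so its global dimension is finite. Let $e$ be the primitive idempotent which picks out $F$.

Let $\mathfrak B$ consist of the finite dimensional triples for which $N$ is admissible and $\pi$ is injective on $\mathbb T(N)$. Membership in $\mathfrak B$ means that each of the following finitely many complexes is exact, except possibly at its last term:

- the mapping cones of the maps $\iota$ on $N$;
- $0\to D^0\xrightarrow{(j,\partial)}M^0\oplus D^1$;
- $0\to\mathcal C^{-1}(N)\to\mathcal C^0(N)\xrightarrow{(\partial,\pi)}\mathcal C^1(N)\oplus F$.

Indeed, the first condition says that each $\iota$ is bijective on $H^0N$ and $H^1N$ and injective on $H^2N$. The second says that $j$ is injective on $H^0N$. Given these, exactness at $\mathcal C^{-1}(N)$ follows from Proposition 2(1), and exactness at $\mathcal C^0(N)$ is the condition on $\pi$.

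For an indecomposable projective $\Lambda_1$-module, $N$ is either contractible or a projective $\Lambda_0$-module placed in degree 2. So $\Lambda_1\in\mathfrak B$ by (P).

As a functor of the triple, each listed complex has the form $P_\bullet\otimes_{\Lambda_1}-$, for a finite complex $P_\bullet$ of finitely generated projective right modules. Since $\Lambda_1\in\mathfrak B$, each $P_\bullet$ is a projective resolution of its last cokernel. If $Y$ is the direct sum of these cokernels, then
$$\mathfrak B=\{B\in\Lambda_1\text{-mod}\mid\operatorname{Tor}^{\Lambda_1}_n(Y,B)=0\text{ for all }n>0\}.$$

Let $K[\epsilon]$ be the algebra of dual numbers, acting on $Y$ with $\epsilon Y=0$. Put
$$\Lambda=\begin{pmatrix}\Lambda_1&0\\Y&K[\epsilon]\end{pmatrix}.$$
For a $\Lambda_1$-module $B$, write $B^+=(B,\,Y\otimes_{\Lambda_1}B)$ for the induced $\Lambda$-module.

**Lemma 12.** *The objects of $\mathcal P^\infty(\Lambda\text{-mod})$ are precisely the modules $B^+\oplus(0,L)$, with $B\in\mathfrak B$ and $L$ a finitely generated free $K[\epsilon]$-module.*

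*Proof.* For $B\in\mathfrak B$, the functor $(-)^+$ takes a finite projective resolution of $B$ to one of $B^+$. The modules $(0,L)$ are projective.

Conversely, consider a finite minimal projective resolution over $\Lambda$, with terms $(P_n,\,Y\otimes P_n\oplus L_n)$. Suppose that $L_n\ne0$ for some $n\geq1$, and take $n$ maximal. Let $y$ be a basis element of $L_n$. By minimality, the differential takes $y$ into $Y\otimes P_{n-1}\oplus\epsilon L_{n-1}$, which is annihilated by $\epsilon$. So $\epsilon y$ is a cycle. But $L_{n+1}=0$, so all boundaries lie in $Y\otimes P_n$, a contradiction.

Thus $L_n=0$ for $n\geq1$, and $Y\otimes P_\bullet$ is exact in positive degrees. The module $B$ resolved by $P_\bullet$ therefore lies in $\mathfrak B$, and the given $\Lambda$-module is $B^+\oplus(0,L_0)$. $\square$

*Proof of Theorem 8.* Maps from a $\Lambda$-module $A$ to $X=(e\Lambda)^*$ correspond naturally to linear forms on $eA$.

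(1) We claim that every map from an object of $\mathfrak A$ to $X$ factors through some $A'\in\mathfrak A$ with $\dim eA'=1$. By Lemma 12, it suffices to consider $(N,F,\pi)\in\mathfrak B$ and a form $f:F\to K$, and to extend $f$ to a morphism $(N,F,\pi)\to(N',K,\pi')$ in $\mathfrak B$.

Apply Lemma 11 to the form induced by $f\pi$ on $\mathbb T(N)$, obtaining $g:N\to N'$ and $f'$. Replace $N'$ by its truncation $N'^0\to N'^1\to\ker\partial^2$. Then add the contractible complexes $N^n\xrightarrow{=}N^n$, placed in degrees $n-1$ and $n$, for $n=1,2$. Using the natural maps from $N$ to these complexes, we make $g$ injective in degrees 1 and 2. In particular, $g$ is injective on $\mathcal C^1(N)$.

Choose a form $\pi_0$ on $\mathcal C^0(N')$ which induces $f'$. The form $f\pi-\pi_0g$ vanishes on cocycles, so it equals $\eta\partial$ for a form $\eta$ on $\mathcal C^1(N)$. Extend $\eta$ along $g$ to a form $\eta'$ on $\mathcal C^1(N')$, and put $\pi'=\pi_0+\eta'\partial$. Then $\pi'$ still induces $f'$, and $\pi'g=f\pi$. This proves the claim.

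Consequently, for each finite $\mathfrak C\subseteq\mathfrak A$ there is a $\mathfrak C$-approximation $A'\to X$ inside $\mathfrak A$ with $\dim eA'=1$. The inequality $\dim eH\le1$ passes to subfactors and direct limits, which proves (1).

(2) Lemma 10, applied to $0\to V_x$, gives a $\Xi$-system $H_x$ with $\Phi H_x=V_x$. Regard $H_x$ as a complex in degree 0, so that $\mathcal C^0(H_x)=\mathbb T(H_x)=K$. Put $C_x=(H_x,K,1)^+$, and let $C_x\to X$ correspond to the identity of $eC_x=K$.

Let $B\to X$ be a $\mathfrak C$-approximation inside $\widehat{\mathfrak A}$, and let $(N,eB,\pi)$ be the $\Lambda_1$-module underlying $B$. By Lemma 12, $(**)$ and exactness of direct limits, $\Phi H^0N$ is a direct limit of systems, and $\pi$ embeds $T(\Phi H^0N)$ into $eB$.

Whenever $C_x\in\mathfrak C$, the map $C_x\to X$ lifts to a map $C_x\to B$ which is nonzero on $eC_x$. The induced morphism $V_x\to\Phi H^0N$ is then nonzero on $T$. By Proposition 2(3), $T(\Phi H^0N)$ has uncountable dimension, and hence so does $eB$. $\square$

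The construction relies on commutativity relations, so it does not settle the monomial case.

**Problem 13.** Over a monomial relation algebra $\Lambda$, does every finitely generated module have an effective $\mathcal P^\infty(\Lambda\text{-mod})$-phantom?

## References

1. S. A. Amitsur, *Generalized polynomial identities and pivotal monomials*, Trans. Amer. Math. Soc. **114** (1965), 210–226.
2. M. Auslander, *Large modules over artin algebras*, in: Algebra, Topology, and Category Theory, Academic Press, 1976, 1–17.
3. M. Auslander and I. Reiten, *Applications of contravariantly finite subcategories*, Adv. Math. **86** (1991), 111–152.
4. D. J. Benson and G. Ph. Gnacadja, *Phantom maps and purity in modular representation theory I*, Fund. Math. **161** (1999), 37–91.
5. R. El Bashir, *Covers and directed colimits*, Algebr. Represent. Theory **9** (2006), 423–430.
6. S. Estrada, P. A. Guil Asensio and F. Ozbek, *Covering ideals of morphisms and module representations of the quiver $\mathbb A_2$*, arXiv:1307.7414.
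7. D. Happel and B. Huisgen-Zimmermann, *Viewing finite dimensional representations through infinite dimensional ones*, Pacific J. Math. **187** (1999), 65–89; arXiv:1407.2327.
8. I. Herzog, *The phantom cover of a module*, Adv. Math. **215** (2007), 220–249.
9. B. Huisgen-Zimmermann, *The phantom menace in representation theory*, arXiv:1407.2354.
10. B. Huisgen-Zimmermann and S. O. Smalø, *The homology of string algebras I*, J. Reine Angew. Math. **580** (2005), 1–37; arXiv:math/0111001.
11. C. U. Jensen and H. Lenzing, *Model Theoretic Algebra*, Gordon and Breach, 1989.
12. H. Krause and M. Saorín, *On minimal approximations of modules*, Contemp. Math. **229** (1998), 227–236.
13. H. Krause and Ø. Solberg, *Applications of cotorsion pairs*, J. London Math. Soc. (2) **68** (2003), 631–650.
14. H. Lenzing, *Homological transfer from finitely presented to infinite modules*, Lecture Notes in Math. **1006**, Springer, 1983, 734–761.
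15. A. Neeman, A. Ranicki and A. Schofield, *Representations of algebras as universal localizations*, Math. Proc. Cambridge Philos. Soc. **136** (2004), 105–117.
16. C. M. Ringel and H. Tachikawa, *QF-3 rings*, J. Reine Angew. Math. **272** (1975), 49–72.
17. B. Zimmermann-Huisgen and W. Zimmermann, *Algebraically compact rings and modules*, Math. Z. **161** (1978), 81–93.
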